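\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bbG}{\mathbb{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\enc}{\operatorname{enc}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\word}{\operatorname{word}}
\newcommand{\last}{\operatorname{end}}
\newcommand{\fork}{\operatorname{fork}}
\newcommand{\best}{\operatorname{best}}
\newcommand{\side}{\operatorname{side}}
\newcommand{\opt}{\operatorname{opt}}
\newcommand{\gsum}{\mathsf{\Sigma}\,}
\newcommand{\RENUM}{\textnormal{RANK-ENUM}}
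\newcommand{\RENUMT}{\textnormal{RANK-ENUM-T}}
\newcommand{\topic}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Ranked enumeration of MSO logic on words\\ without persistent heaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When a query has many answers, a user wants to receive the best ones first and
with little waiting in between. Bourhis, Grez, Jachiet, and Riveros proved that
this is possible for monadic second-order logic (MSO) on words: after linear
preprocessing, the answers can be listed with logarithmic delay in the order
given by an MSO cost function. Their proof, like the later one of Gawrychowski,
Manea, and Schmid, depends on building a large family of overlapping heaps in
linear time.

In this paper we give a short proof in which these heaps are never built. The
algorithm finds the cheapest way to leave a segment of a shortest path, prints
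the corresponding answer, and cuts the segment at that point. It needs only one
jump pointer per vertex, linked lists, and two ordinary search trees. We obtain
the full theorem, including the linear dependence on the size of the automaton
and the worst-case delay for every answer.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Many tasks in information extraction and event processing amount to evaluating
an MSO formula on a word. Since there can be exponentially many answers, one
usually preprocesses the word and then produces the answers one at a time. In
\emph{ranked enumeration}, each answer also has a cost, and cheaper answers must
come first. Bourhis, Grez, Jachiet, and Riveros~\cite{BGJR} solved this problem
for costs defined in weighted MSO. They compile the query and the cost function
into a \emph{cost transducer} $\cT$. On a word $w$, they then achieve
preprocessing time $\cO(|\cT||w|)$ and delay $\cO(m\log(|\cT||w|))$ for an answer
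of length~$m$.

The answers correspond to the paths of a directed acyclic graph (DAG), and the
two proofs that we know of store, at every vertex, a heap of the alternatives
available from there. These heaps have quadratic total size, so they must share
their nodes, and the hard part is to construct them all in linear time.
In~\cite{BGJR} this is done with Heaps of Words. They are built on an extension
of the functional queues of Brodal and Okasaki~\cite{BO}, which is obtained in
three stages: binomial heaps with relative priorities, skew linking, and
bootstrapping. Gawrychowski, Manea, and Schmid~\cite{GMS}, whose work is the
closest to ours, gave a simpler reduction to Eppstein's structure for the $k$
shortest paths~\cite{Eppstein}. The same difficulty is then solved inside
Eppstein's theorem. His basic construction with persistent heaps loses a
logarithmic factor, and removing it takes a second construction based on a
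hierarchical decomposition of the shortest-path tree.

Our starting point is that logarithmic delay leaves enough time to search for an
alternative at the moment it is needed. We only ask for the \emph{minimum} on a
segment of a fixed tree. Instead of deleting this minimum from a heap, we continue
with the two segments on either side of it. Minima, unlike heaps, can be combined
in constant time, so linear preprocessing becomes immediate.

The ingredients are classical, and what we contribute is their combination.
Describing a path by its deviations from shortest paths goes back to Hoffman and
Pavley~\cite{HP}; we use it in the form of~\cite{Eppstein}, which~\cite{GMS}
brought to this problem. Partitioning the remaining solutions is Lawler's
method~\cite{Lawler}, and listing a range in order by cutting it at its minimum is
folklore, for instance for the $k$ largest subarray sums. The jump pointers are due
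to Myers~\cite{Myers}, whose skew binary numbers also underlie one stage
of~\cite{BO}. Our priority queue adapts an idea of Orlin, Madduri, Subramani, and
Williamson~\cite{OMSW}, and our translation of formulas adapts one of Droste and
Gastin~\cite{DG}.

Ranked MSO evaluation has also been studied on graphs of bounded
treewidth~\cite{EK}, on trees~\cite{ABCM}, and on compressed words~\cite{Lohrey}.
These results fix the formula, and the last two allow only first-order free
variables. The first two again rely on persistent structures.

\topic{Contributions.}
We give \textbf{(i)} a self-contained deterministic algorithm for cost transducers
with preprocessing time $\cO(|\cT||w|)$ and delay $\cO(m+\log(|\cT||w|))$, and
\textbf{(ii)} a one-step translation from formulas to cost transducers. Together
they prove the main theorem of~\cite{BGJR}. The only results used without proof are
the translation of MSO into finite automata and the time bounds of balanced search
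trees. The additive form of the delay is not new: it appears in~\cite{GMS}, for
polynomially many answers on a word RAM. That paper also has a better bound for
the first answers and a randomized improvement, which we do not reprove.

\topic{Organization.}
Sections~\ref{sec:preliminaries} and~\ref{sec:mso} fix the setting and state the
theorems. Section~\ref{sec:algorithm} proves them using two small data structures,
which are implemented in Sections~\ref{sec:routes} and~\ref{sec:queues}.
Section~\ref{sec:conclusions} concludes, and the appendix contains the translation
of formulas.

\section{Preliminaries}\label{sec:preliminaries}

\topic{Ordered groups.}
Costs belong to a fixed abelian group $(\bbG,+,0)$ with a total order $\leq$ such
that $g_1\leq g_2$ implies $g_1+g\leq g_2+g$.

\topic{Words and MSO.}
We view a word $w=a_1\ldots a_n$ over a finite alphabet $\Sigma$ as the ordered set
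of its positions, with one unary predicate for each letter. We assume $n\geq1$,
since the empty word $\epsilon$ has at most one answer and can be treated
separately. An \emph{assignment} $\sigma$ maps each variable of a finite set
$\Gamma$ to a set of positions, which is a singleton for a first-order variable.
For an MSO formula $\varphi$ with free variables $\Gamma$, let $\sem{\varphi}(w)$
be the set of assignments that satisfy $\varphi$ on~$w$. Put
$Y_i=\{X\in\Gamma\mid i\in\sigma(X)\}$. The \emph{encoding} $\enc(\sigma)$ is the
word formed by the pairs $(Y_i,i)$ with $Y_i\neq\emptyset$, by increasing~$i$.

\topic{Enumeration algorithms.}
As in~\cite{BGJR}, we use a RAM with uniform cost, on which group elements are
stored, added, subtracted, and compared in constant time. An enumeration algorithm
has a \emph{preprocessing phase}, after which it writes
$\#\enc(\sigma_1)\#\cdots\#\enc(\sigma_k)\#$ and stops. The \emph{delay} of
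$\sigma_j$ is the time between the two surrounding separators. We count each pair
$(Y,i)$ as one symbol.\footnote{Spelling out $Y$ costs a factor $|\Gamma|$ in the
printing time, and \cite{BGJR} includes the same factor in the size of an answer.}
In the terminology of~\cite{BGJR}, an algorithm has delay $f$ if the delay of each
$\sigma$ is $\cO(|\enc(\sigma)|\cdot f)$, where an empty encoding is understood to
have size one. Our bounds have the stronger form $\cO(|\enc(\sigma)|+f)$.

\section{MSO cost functions}\label{sec:mso}

We recall the cost functions of~\cite{BGJR}. \emph{Weighted MSO formulas} are
generated by
\[
\alpha \ := \ [\psi\mapsto g] \ \mid \ \alpha+\alpha \ \mid \ \gsum x.\,\alpha ,
\]
with $\psi$ an MSO formula, $g\in\bbG$, $x$ a first-order variable, and no
quantifier $\gsum x$ in the scope of another. On a pair $(w,\sigma)$, the formula
$[\psi\mapsto g]$ has value $g$ if $\psi$ holds and $0$ otherwise, $+$ is the group
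operation, and $\gsum x.\,\alpha$ adds up the values of $\alpha$ over all
positions~$x$. If the free variables of $\alpha$ are among those of $\varphi$, we
get the following problem.
\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Problem:} & $\RENUM[\varphi,\alpha]$\\
\textbf{Input:} & A word $w$.\\
\textbf{Output:} & Each $\sigma\in\sem{\varphi}(w)$ once, by nondecreasing
$\alpha(w,\sigma)$.
\end{tabular}}
\end{center}

\begin{theorem}\label{theo:mso}
For all fixed $\varphi$ and $\alpha$, there is an algorithm for
$\RENUM[\varphi,\alpha]$ with preprocessing time $\cO(|w|)$ in which each answer
$\sigma$ has delay $\cO(|\enc(\sigma)|+\log|w|)$.
\end{theorem}

The proof goes through automata. A \emph{cost transducer}
$\cT=(Q,\Delta,\kappa,I,F)$ has a finite set of states $Q$, transitions
$\Delta\subseteq Q\times\Sigma\times2^\Gamma\times Q$ with costs
$\kappa:\Delta\to\bbG$, and partial functions $I,F:Q\to\bbG$. Its size is
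$|\cT|=|Q|+|\Delta|$. A \emph{run} on $w$ is a sequence of transitions
$t_i=(q_{i-1},a_i,Y_i,q_i)$, $1\leq i\leq n$, with $q_0\in\dom(I)$. Its
\emph{output} is the word formed by the pairs $(Y_i,i)$ with $Y_i\neq\emptyset$.
The run is \emph{accepting} if $q_n\in\dom(F)$, and then its cost is
$I(q_0)+\sum_i\kappa(t_i)+F(q_n)$. As in~\cite{BGJR}, cost transducers are required
to be \emph{unambiguous}: distinct accepting runs on a word have distinct outputs.
The next statement is proved in Appendix~\ref{apx:translation}.

\begin{proposition}\label{prop:translation}
For all $\varphi$ and $\alpha$ there is a cost transducer whose accepting runs on
any word $w$ output exactly the words $\enc(\sigma)$ with
$\sigma\in\sem{\varphi}(w)$, the run for $\sigma$ having cost $\alpha(w,\sigma)$.
\end{proposition}

Theorem~\ref{theo:mso} is thus a consequence of the following result, in which the
transducer is not fixed.
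\begin{center}
\fbox{\begin{tabular}{rl}
\textbf{Problem:} & $\RENUMT$\\
\textbf{Input:} & A cost transducer $\cT$ and a word $w$.\\
\textbf{Output:} & The output of each accepting run once, by nondecreasing cost.
\end{tabular}}
\end{center}

\begin{theorem}\label{theo:transducer}
There is an algorithm for $\RENUMT$ with preprocessing time $\cO(|\cT||w|)$ in which
each output of length $m$ has delay $\cO(m+\log(|\cT||w|))$.
\end{theorem}

\section{Ranked enumeration algorithm}\label{sec:algorithm}

In this section we prove Theorem~\ref{theo:transducer}. We first turn runs into
paths, then specify the two data structures, and finally give the algorithm.

\topic{The DAG of runs.}
We build a DAG with a sink $\bot$ in which every other vertex has one or two
outgoing edges, possibly parallel. Each edge has a cost and a label, which is a
symbol or $\epsilon$. For a path $\pi$, let $\last(\pi)$ be its last vertex,
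$\cost(\pi)$ the sum of its costs, and $\word(\pi)$ the concatenation of its labels
from the last edge to the first. (Edges will point towards the beginning of $w$.)

We use program variables $v^i_q$ and $s$ that hold vertices and are initially
undefined. The operation $\textsc{Link}(x,y,\ell,g)$ does nothing if $y$ is
undefined. Otherwise it creates a vertex with an edge to $y$ of label $\ell$ and
cost $g$ and, if $x$ is defined, an edge to $x$ of label $\epsilon$ and cost $0$.
It then stores the new vertex in $x$. We perform, in this order:
\begin{itemize}
\item $\textsc{Link}(v^0_q,\bot,\epsilon,I(q))$ for each $q\in\dom(I)$;
\item for $i=1,\ldots,n$, $\textsc{Link}(v^i_q,v^{i-1}_p,\ell,\kappa(t))$ for each
$t=(p,a_i,Y,q)\in\Delta$, where $\ell=(Y,i)$ if $Y\neq\emptyset$ and
$\ell=\epsilon$ otherwise;
\item $\textsc{Link}(s,v^n_q,\epsilon,F(q))$ for each $q\in\dom(F)$.
\end{itemize}
By induction on $i$, the paths from $v^i_q$ to $\bot$ are in bijection with the runs
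on $a_1\ldots a_i$ that end in $q$: such a path selects the last transition
$(p,a_i,Y,q)$ and continues from $v^{i-1}_p$. Hence the paths from $s$ to $\bot$,
which we call \emph{solutions}, are in bijection with the accepting runs, and the
word and cost of a solution are the output and cost of its run. By unambiguity,
distinct solutions have distinct words. If $s$ is undefined, there is nothing to
enumerate. The construction time and the number $N$ of vertices are
$\cO(|\cT||w|)$.

\topic{Routes and forks.}
Let $d(v)$ be the least cost of a path from $v$ to $\bot$. Then $d(\bot)=0$, and for
$v\neq\bot$ the value $d(v)$ is the minimum of $\cost(e)+d(\last(e))$ over the edges
$e$ leaving $v$. Fix an edge $\best(v)$ that attains it. If $v$ has a second edge,
we call that edge $\side(v)$ and call $v$ a \emph{fork}, with \emph{regret}
\[
r(v)=\cost(\side(v))+d(\last(\side(v)))-d(v)\ \geq\ 0 .
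\]
These data are computed in constant time when $v$ is created. The \emph{route} of a
vertex $a$ is the path from $a$ to $\bot$ along best edges. For $b$ on this route,
$[a,b]$ denotes the part from $a$ to $b$; in particular, $[a,a]$ has no edges.

For a path $\pi$ starting at $s$, the least cost of a solution extending $\pi$ is
$\opt(\pi)=\cost(\pi)+d(\last(\pi))$. If $\pi$ ends in $v$, the definitions give
\begin{equation}\label{eq:opt}
\opt(\pi\cdot\best(v))=\opt(\pi),\qquad
\opt(\pi\cdot\side(v))=\opt(\pi)+r(v).
\end{equation}

\topic{The data structures.}
For any path $\pi$, let $\fork(\pi)$ be the first fork of least regret among the
vertices of $\pi$ \emph{other than the last one}, or \textsf{none} if none of them is
a fork. We never store the edges of a path, but only its \emph{summary}
$(\last(\pi),\cost(\pi),\fork(\pi),\word(\pi))$. Here a word is represented by
$\epsilon$, by a symbol, or by two pointers to nonempty words whose concatenation it
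is. So the summary of $\pi\cdot\pi'$ is obtained from those of $\pi$ and $\pi'$ in
constant time. A word of length $m\geq1$ unfolds into a binary tree with $2m-1$
nodes, and can be printed in time $\cO(m)$.

\begin{lemma}\label{lem:routes}
After constant work per vertex, the summary of any given $[a,b]$ can be computed in
time $\cO(\log N)$.
\end{lemma}

We also use one priority queue. It can grow exponentially large, so we need a time
bound that does not depend on its size. Its \emph{current key} $K$ is the key most
recently extracted, or a given initial value before the first extraction. When an
entry is inserted with key $g$, we call $g-K$ its \emph{increment}.

\begin{lemma}\label{lem:queue}
If all increments are nonnegative and they take at most $M$ distinct values, then
insertion and extraction of a minimum can be done in worst-case time $\cO(\log M)$,
and testing emptiness in constant time.
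\end{lemma}

\topic{The algorithm.}
The preprocessing phase builds the DAG and the structure of Lemma~\ref{lem:routes}.
The enumeration phase is Algorithm~\ref{alg:enum}.

\begin{algorithm}[t]
\caption{The enumeration phase. Paths are represented by their summaries.}
\label{alg:enum}
\begin{algorithmic}[1]
\Procedure{Push}{$\pi,b$}
  \State $u\gets\fork([\last(\pi),b])$
  \If{$u\neq\textsf{none}$} insert $(\pi,u,b)$ with key $\opt(\pi)+r(u)$
  \EndIf
\EndProcedure
\smallskip
\Procedure{Visit}{$\pi$}
  \State \Call{Push}{$\pi,\bot$}
  \State \texttt{write} $\word(\pi\cdot[\last(\pi),\bot])\,\#$
\EndProcedure
\smallskip
\Procedure{Enumeration}{$s$}
  \State \texttt{write} $\#$, and create an empty queue with current key $d(s)$
  \State \Call{Visit}{$[s,s]$}\label{line:first}
  \While{the queue is not empty}
    \State extract an entry $(\pi,u,b)$ of minimum key
    \State $\pi'\gets\pi\cdot[\last(\pi),u]$
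    \State \Call{Push}{$\pi,u$}\label{line:before}
       \Comment{leave the segment before $u$}
    \State \Call{Push}{$\pi'\cdot\best(u),b$}\label{line:after}
       \Comment{leave it after $u$}
    \State \Call{Visit}{$\pi'\cdot\side(u)$}\label{line:at}
       \Comment{leave it at $u$}
  \EndWhile
\EndProcedure
\end{algorithmic}
\end{algorithm}

Let $\pi$ be a path from $s$ to $a$, and let $b$ be on the route of $a$. The call
$\textsc{Push}(\pi,b)$ takes charge of the set
\[
C(\pi,b)=\{\text{solutions that extend $\pi$ but do not extend $\pi\cdot[a,b]$}\}.
\]
The next lemma finds a cheapest member of this set and describes what remains.

\begin{lemma}\label{lem:split}
Let $u=\fork([a,b])$. If $u=\mathsf{none}$, then $C(\pi,b)=\emptyset$. Otherwise put
$\pi'=\pi\cdot[a,u]$, $\pi''=\pi'\cdot\side(u)$, and
$\rho=\pi''\cdot[\last(\pi''),\bot]$. Then $\rho$ is a cheapest member of $C(\pi,b)$,
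its cost is $\opt(\pi)+r(u)$, and we have the disjoint union
\[
C(\pi,b)=C(\pi,u)\ \uplus\ C(\pi'\cdot\best(u),b)\ \uplus\ C(\pi'',\bot)\ \uplus\
\{\rho\}.
\]
\end{lemma}

\begin{proof}
A solution is in $C(\pi,b)$ exactly if it extends $\pi\cdot[a,v]\cdot\side(v)$ for
some fork $v\neq b$ on $[a,b]$, and this fork is then unique. By~\eqref{eq:opt}, its
cost is at least $\opt(\pi)+r(v)$, with equality if it continues along best edges
only. This proves all claims but the last. The four sets correspond to four cases:
$v$ comes before $u$; $v$ comes after $u$; $v=u$ and another side edge is taken
later; $v=u$ and no side edge is taken later.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:transducer}]
Whenever the loop condition is tested, the sets $C(\pi,b)$ of the entries
$(\pi,u,b)$ in the queue partition the solutions that have not been printed. This
holds after line~\ref{line:first}, which prints $[s,\bot]$ and pushes the set of all
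other solutions, and each iteration preserves it by Lemma~\ref{lem:split}. By the
same lemma, the key of an entry is the least cost in its set, so each iteration
prints a cheapest remaining solution. Thus all solutions are printed once and in
order.

We next check the hypothesis of Lemma~\ref{lem:queue}. After $(\pi,u,b)$ is
extracted, the current key is $K=\opt(\pi)+r(u)$. By~\eqref{eq:opt}, the paths passed
in lines~\ref{line:before} and~\ref{line:after} have $\opt$-value $K-r(u)$. If one of
these calls selects a fork $u'$, its increment is therefore $r(u')-r(u)$. This is
nonnegative, because $u'$ is among the forks over which $u$ has least regret. The
paths passed in lines~\ref{line:first} and~\ref{line:at} have $\opt$-value equal to
the current key, so there the increment has the form $r(u')\geq0$. Hence
Lemma~\ref{lem:queue} applies with $M=N^2+N$.

Between two separators, the algorithm performs a constant number of queue operations,
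queries to Lemma~\ref{lem:routes}, and concatenations, and it prints one word. If this
word has length $m$, the delay is $\cO(m+\log N)$.
\end{proof}

\begin{example}
Take a chain $s\to u\to v\to\bot$ in which each arrow stands for two parallel edges.
One of them has cost $0$, and the other has cost $2$, $1$, and $4$, respectively.
After the solution of cost $0$, the only entry selects $u$ and has key $1$.
Extracting it creates three entries, with keys $2$ (leave before $u$), $4$ (leave
after $u$), and $5$ (leave at $u$ and again later). Their sets contain the solutions
of costs $\{2,3,6,7\}$, $\{4\}$, and $\{5\}$.
\end{example}

\section{The implementation of route queries}\label{sec:routes}

To compute summaries quickly, we give each vertex a single shortcut along its route,
chosen by the rule of Myers~\cite{Myers}.

\begin{proof}[Proof of Lemma~\ref{lem:routes}]
Each vertex $v$ stores the length $h(v)$ of its route and the summary of an initial
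part $J(v)$ of this route, called its \emph{jump}. The length of the jump is
$|J(v)|=h(v)-h(\last(J(v)))$. Set $J(\bot)=[\bot,\bot]$. For $v\neq\bot$, let
$p=\last(\best(v))$ and $p'=\last(J(p))$, and set
\[
J(v)=\begin{cases}
\best(v)\cdot J(p)\cdot J(p') & \text{if } |J(p)|=|J(p')|,\\
\best(v) & \text{otherwise.}
\end{cases}
\]
This takes constant time when $v$ is created. To compute the summary of $[a,b]$, we
walk from $a$ to $b$ and concatenate the summaries of our moves. At $v\neq b$ we move
along $J(v)$, unless it \emph{overshoots}, that is, $h(\last(J(v)))<h(b)$. In that
case we move along $\best(v)$. It remains to count the moves.

By induction, each jump from a vertex other than $\bot$ has length $2^k-1$ for some
$k$ with $1\leq k\leq\log_2N$, which we call its \emph{rank}. Moreover, the ranks of
the successive jumps leading from any $v$ to $\bot$ satisfy
$k_1\leq k_2<k_3<\cdots$. Indeed, if the sequence of $p$ begins with two equal ranks
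$k,k$, then the sequence of $v$ is obtained by replacing them with $k+1$, and
otherwise it is obtained by prepending~$1$. Both operations preserve the
inequalities. So the walk makes at most $1+\log_2N$ moves before it reaches $b$ or
first meets a jump that overshoots.

Now suppose that $v\neq b$ and that $J(v)$ overshoots and has rank $k$. Then
$k\geq2$, so $J(v)$ is one edge followed by two jumps of rank $k-1$, the second of
which overshoots too. Within two moves, the walk therefore reaches $b$ or meets an
overshooting jump of rank $k-1$. Hence there are at most $2\log_2N$ further moves.
\end{proof}

\section{Priority queues with few increments}\label{sec:queues}

Entries with the same increment arrive in sorted order, so only the oldest of them
has to compete for the minimum. Orlin et al.~\cite{OMSW} use this observation to
speed up Dijkstra's algorithm on graphs with few distinct edge lengths.

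\begin{proof}[Proof of Lemma~\ref{lem:queue}]
For each increment $\delta$ seen so far, keep a first-in first-out list $L_\delta$ of
the entries inserted with that increment. One balanced search tree maps $\delta$ to
$L_\delta$. A second one contains, for each nonempty $L_\delta$, the pair formed by
the key of its first entry and $\delta$, in lexicographic order. An insertion appends
the entry to its list. An extraction removes the first entry of the list named by the
least pair, and updates $K$. In both cases at most one pair has to be added, removed,
or replaced. Each tree has at most $M$ nodes, so this takes time $\cO(\log M)$. The
queue is empty exactly if the second tree is.

For correctness, we show that each $L_\delta$ is always sorted and has all its keys
between $K$ and $K+\delta$. An insertion preserves this, since it appends the key
$K+\delta\geq K$. As the lists are sorted, an extraction returns a minimum key $K'$ of
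the whole queue, and $K'\geq K$. The keys left in $L_\delta$ are then at least $K'$ and
at most $K+\delta\leq K'+\delta$.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

Ranked enumeration of MSO on words needs no meldable or persistent heap: minima on
segments of the shortest-path tree are enough. The proof also keeps the property
on which the streaming application of~\cite{BGJR} rests. The preprocessing reads $w$
from left to right in time $\cO(|\cT|)$ per letter, and the enumeration does not modify
what it has built. After any prefix, one can thus create a fresh source $s$ in time
$\cO(|Q|)$ and enumerate the answers for that prefix. As in~\cite{BGJR,GMS}, the memory
in use may grow with the number of answers printed. It would be interesting to know
when this can be avoided without increasing the delay.

\appendix

\section{Proof of Proposition~\ref{prop:translation}}\label{apx:translation}

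We use the theorem of B\"uchi, Elgot, and Trakhtenbrot (see~\cite{Thomas}): for every
MSO formula $\Phi$ with free variables $V$, there is a deterministic finite automaton
over $\Sigma\times2^V$ that accepts $(a_1,V_1)\ldots(a_n,V_n)$ exactly if
$X\mapsto\{i\mid X\in V_i\}$ is an assignment satisfying $\Phi$ on $a_1\ldots a_n$.
Following~\cite{DG}, we record in extra set variables the positions at which each
weight is paid.

Let $\Gamma$ be the set of free variables of $\varphi$, and let $x$ be a fresh variable.
A term $[\psi\mapsto g]$ outside all sum quantifiers can be replaced with
$\gsum x.\,[(\psi\wedge\forall y.\,x\leq y)\mapsto g]$. Sum quantifiers distribute over
$+$ and are not nested, so after renaming we may assume
\[
\alpha=\gsum x.\,[\psi_1\mapsto g_1]+\cdots+\gsum x.\,[\psi_k\mapsto g_k].
\]
Take fresh set variables $\mathcal Z=\{Z_1,\ldots,Z_k\}$, and let $\mathcal A$ be a
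deterministic automaton for
\[
\Phi\ =\ \varphi\ \wedge\ \bigwedge_{j=1}^k\forall x.\,(x\in Z_j\leftrightarrow\psi_j).
\]
Restriction to $\Gamma$ is a bijection from $\sem{\Phi}(w)$ to $\sem{\varphi}(w)$, and if
$\tau$ restricts to $\sigma$, then $\alpha(w,\sigma)=\sum_j|\tau(Z_j)|\cdot g_j$.

The transducer simulates $\mathcal A$, outputs the variables of $\Gamma$, and pays for
those of $\mathcal Z$. Its states are the pairs $(q,S)$ with $q$ a state of $\mathcal A$
and $S\subseteq\mathcal Z$. Whenever $\mathcal A$ moves from $p$ to $q$ on $(a,Y\cup S)$,
with $Y\subseteq\Gamma$ and $S\subseteq\mathcal Z$, we include for each
$S'\subseteq\mathcal Z$ the transition $((p,S'),a,Y,(q,S))$ of cost
$\sum_{Z_j\in S}g_j$. The only initial state is $(q_0,\emptyset)$, with $q_0$ the initial
state of $\mathcal A$, and the final states are the pairs $(q,S)$ with $q$ accepting. All
initial and final costs are $0$.

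Since $\mathcal A$ is deterministic, the accepting runs on $w$ are in bijection with
$\sem{\Phi}(w)$, and hence with $\sem{\varphi}(w)$. The run for $\sigma$ has output
$\enc(\sigma)$ and cost $\alpha(w,\sigma)$. In particular, distinct accepting runs have
distinct outputs, so the transducer is unambiguous. \qed

\end{document}
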